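\documentclass[a4paper, reqno, oneside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title[]{A short proof of Heuer's theorem on Hamiltonicity in locally finite claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diestel conjectured that the local degree condition of Asratian and Khachatrian forces a Hamilton circle in the Freudenthal compactification of every infinite, locally finite, connected graph.
Heuer proved this for claw-free graphs.
We give a short proof of his theorem, in which the circle is the limit of a single greedy procedure for enlarging a finite cycle.
\end{abstract}

\maketitle

\section{Introduction}

The classical sufficient conditions for a Hamilton cycle ask for large degrees.
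A graph on $n \geq 3$ vertices is Hamiltonian if all its degrees are at least $n/2$ (Dirac~\cite{dirac}) or, more generally, if the degrees of any two non-adjacent vertices add up to at least $n$ (Ore~\cite{ore}).
Asratian and Khachatrian replaced the number $n$ by a local quantity.
Their condition is
\[ d(u) + d(w) \geq |N(u) \cup N(v) \cup N(w)| \ \textit{ whenever $uvw$ is an induced path.} \tag{$\ast$} \]

\begin{theorem}\cite[Thm.\ 1]{AK}\label{finite}
If a finite connected graph on three or more vertices satisfies~$(\ast)$, then it has a Hamilton cycle.
\end{theorem}

Condition $(\ast)$ makes sense in every locally finite graph $G$.
So does Hamiltonicity if, following Diestel and K\"uhn~\cite{DK}, one admits as cycles the circles in the Freudenthal compactification $|G|$.
Diestel \cite[Conj.\ 4.13]{survey} conjectured that Theorem~\ref{finite} remains true in this setting.
K\"undgen, Li and Thomassen~\cite{KLT} noted that $(\ast)$ yields a closed curve in $|G|$ which visits each vertex exactly once, but such a curve may visit an end repeatedly.
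Heuer settled the conjecture for \textit{claw-free} graphs, those without an induced~$K_{1,3}$.

\begin{theorem}\cite[Thm.\ 1.4]{heuer}\label{main}
Let $G$ be a connected, locally finite, claw-free graph on three or more vertices.
If $G$ satisfies $(\ast)$, then $G$ has a Hamilton circle.
\end{theorem}

The purpose of this paper is a simpler proof of Theorem~\ref{main}.
The proof in~\cite{heuer} surrounds a given cycle with minimal separators and carries the cycle across them in four stages, one of which needs a case analysis with rerouting.
It then constructs a nested sequence of cuts for each end and appeals to results on end degrees.
We instead repeat one elementary extension step, and only prescribe which vertex is to be added next.
Roughly, the rule for absorbing the neighbourhood of a cycle $C$ is this: once the growing cycle touches a component beyond that neighbourhood, a fixed finite tree in this component has priority.
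A single induction shows that any two edges of the limit are its only edges in some finite cut, and this makes the limit a circle.
We need neither minimal separators nor end degrees, and we also avoid the counting argument behind Theorem~\ref{finite}.

Several ingredients come from earlier work.
Hamilton circles in claw-free graphs are built as limits of locally extended cycles by Heuer~\cite{heuerOS, heuer} and by Hamann, Lehner and Pott~\cite{HLP}.
Our extension step is among the operations used in~\cite{heuer}.
The finite trees and the idea of updating the sides of a cut as vertices are inserted are also taken from there, and components are dealt with one after another in both \cite{heuerOS} and~\cite{heuer}.
The criterion by which we recognize a circle is due to K\"undgen, Li and Thomassen~\cite{KLT}.
Our contribution is the priority rule together with its analysis in Lemma~\ref{cut}.
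The only results we use without proof are two textbook facts about arcs in $|G|$, stated in Lemma~\ref{arcs}.

Section~2 fixes the notation, and Section~3 contains the tools that do not involve~$(\ast)$.
In Section~4 we prove Theorem~\ref{main} and point out where claw-freeness enters.

\section{Basic definitions and notation}

Our terminology is that of~\cite{book}.
Let $G = (V,E)$ be a simple graph that is \textit{locally finite}, meaning that all its degrees are finite.
For $X \subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and put $N[X] = X \cup N(X)$.
The same notation is used for single vertices and for subgraphs.
Distances are always measured in~$G$.
A \textit{cut} is the set of all edges between the two \textit{sides} of a partition of $V$ into two non-empty sets.

Cycles are finite, and each is given an arbitrary orientation.
The successor and the predecessor of a vertex $u$ on the cycle under consideration are called $u^+$ and~$u^-$.

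For connected $G$, the space $|G|$ consists of the $1$-complex $G$ and its ends, with the topology described in \cite[Ch.\ 8.5]{book}.
An \textit{arc} is a subspace of $|G|$ homeomorphic to $[0,1]$, and a \textit{circle} is one homeomorphic to $S^1$.
A \textit{Hamilton circle} is a circle containing $V$; in a finite graph this is just a Hamilton cycle.

We say that a sequence $(C_i)_{i \in \mathbb{N}}$ of cycles of $G$ \textit{converges to} a set $H \subseteq E$ if each vertex of $G$ and each edge in $H$ lies on $C_i$ for all large $i$, while each edge in $E \setminus H$ lies on $C_i$ for only finitely many~$i$.

\section{Toolkit}

One observation covers everything we need to know about separators in claw-free graphs.

\begin{lemma}\label{disjoint}
Let $C$ be a cycle in a claw-free graph $G$, and let $K$ and $K'$ be distinct components of $G - N[C]$.
Then $N(K) \subseteq N(C)$ and $N[K] \cap N[K'] = \emptyset$.
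\end{lemma}

\begin{proof}
We have $N(K) \subseteq N[C]$, and no edge joins $K$ to $C$.
So $N(K) \subseteq N(C)$, and likewise for $K'$.
A common vertex of $N[K]$ and $N[K']$ would therefore lie in $N(C)$ and have a neighbour in each of $C$, $K$ and $K'$.
These three neighbours would be pairwise non-adjacent, giving a claw.
\end{proof}

Next we quote the two topological facts.

\begin{lemma}\cite[Lemmas 8.5.3--8.5.5]{book}\label{arcs}
Let $G = (V,E)$ be connected and locally finite.
\begin{enumerate}[\normalfont(i)]
\item An arc between two vertices on different sides of a finite cut contains an inner point of an edge of that cut.
\item If $F \subseteq E$ meets every finite cut, then the closure of the subgraph $(V,F)$ in $|G|$ is arc-connected.
\end{enumerate}
\end{lemma}

The last lemma of this section is a version for limits of the characterization of Hamilton circles in~\cite{KLT}.
We include its short proof.

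\begin{lemma}\label{limit}
Let $G = (V,E)$ be connected and locally finite, and let $(C_i)_{i \in \mathbb{N}}$ be a sequence of cycles converging to $H$.
Suppose that for any two distinct edges $e, f \in H$ there is a finite cut $B$ with $B \cap H = \{e,f\}$.
Then $G$ has a Hamilton circle.
\end{lemma}

\begin{proof}
Every finite cut contains at least two edges of $H$, because for large $i$ the cycle $C_i$ meets both its sides and has the same edges in it as $H$.
In particular, every vertex is incident with an edge of $H$.

Fix $e = ab \in H$.
By Lemma~\ref{arcs}~(ii), the closure of $(V, H \setminus \{e\})$ contains an $a$--$b$ arc $A$, and $A \cup e$ is a circle.
Given $f \in H \setminus \{e\}$, take a finite cut $B$ with $B \cap H = \{e,f\}$.
Since $a$ and $b$ lie on different sides of $B$, the arc $A$ contains an inner point of an edge of $B$ by Lemma~\ref{arcs}~(i).
This edge can only be $f$, and as the endpoints of $A$ are vertices, $A$ contains all of $f$.
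Thus the circle $A \cup e$ contains every edge of $H$, and hence every vertex.
\end{proof}

\section{A local degree condition}

Throughout this section, $G$ is a graph satisfying the hypotheses of Theorem~\ref{main}.
We use $(\ast)$ only through the following consequence.

\begin{lemma}\cite{AK}\label{common}
If $uvw$ is an induced path in $G$, then $u$ and $w$ have a common neighbour other than $v$.
\end{lemma}

\begin{proof}
Both $u$ and $w$ lie in $N(v)$, and neither lies in $N(u) \cup N(w)$.
So $(\ast)$ gives $d(u) + d(w) \geq |N(u) \cup N(w)| + 2$, that is, $|N(u) \cap N(w)| \geq 2$.
\end{proof}

This allows us to add any given neighbour to a cycle.

\begin{lemma}\label{extend}
For every cycle $C$ of $G$ and every $v \in N(C)$, some neighbour $u$ of $v$ on $C$ has one of the following properties:
\begin{enumerate}[\normalfont(i)]
\item $v$ is adjacent to $u^+$.
\item $v$ and $u^+$ have a common neighbour $x \neq u$ such that either $x \notin V(C)$ or $x^-x^+$ is a chord of $C$.
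\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that no two neighbours of $v$ are consecutive on $C$, as otherwise (i) holds.
Let $u$ be any neighbour of $v$ on $C$.
The path $vuu^+$ is induced, so $v$ and $u^+$ have a common neighbour $x \neq u$ by Lemma~\ref{common}.
Suppose that $x$ lies on $C$.
Then $v$ is adjacent to neither $x^-$ nor $x^+$.
Since $x$ is not the centre of a claw, $x^-x^+$ is an edge.
It is a chord, because $u$ and $x$ are not consecutive and so $C$ is not a triangle.
\end{proof}

In case~(i), replace the edge $uu^+$ of $C$ by the path $uvu^+$.
In case~(ii), first replace $x^-xx^+$ by the chord $x^-x^+$ if $x$ lies on $C$, and then replace $uu^+$ by $uvxu^+$.
The result is a cycle containing $V(C) \cup \{v\}$.
Borrowing terms from \cite{heuerOS, heuer}, we call it an \textit{extension} of $C$ with \textit{target} $v$ and \textit{base} $u$.
The vertex $v$, and in case~(ii) also $x$, is said to be \textit{inserted}, even if $x$ was on $C$ before.
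Extensions are local in the following sense:
\begin{equation}\label{local}
\begin{gathered}
\textit{The base and the inserted vertices lie in $N[v]$, and}\\
\textit{every replaced edge has an endvertex in $N(v)$.}
\end{gathered}
\end{equation}

Now suppose that $G$ is infinite and that $C_0$ is a cycle of $G$.
We construct a sequence $(C_i)_{i \in \mathbb{N}}$, where \textit{step} $i$ passes from $C_i$ to an extension $C_{i+1}$ with target $v_i$ and base $u_i$.
Only the targets are prescribed; any extension with the chosen target will do.

The steps are grouped into \textit{rounds}.
Let $C$ be the cycle with which a round starts.
As $G$ is connected and locally finite, $G - N[C]$ has only finitely many components.
In each such component $K$, fix a finite tree $T_K$ containing all vertices of $K$ at distance at most $3$ from $C$.
As long as the current cycle $C_i$ misses a vertex of $N(C)$, choose the next target by this rule:
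\begin{equation}\label{rule}
\begin{gathered}
\textit{If some tree $T_K$ has a vertex in $N(C_i)$, let $v_i$ be such a vertex.}\\
\textit{Otherwise let $v_i$ be any vertex of $N(C) \setminus V(C_i)$.}
\end{gathered}
\end{equation}
In both cases $v_i \in N(C_i)$, so Lemma~\ref{extend} applies.
The targets are distinct and come from a finite set.
Hence, after finitely many steps, we reach a cycle containing $N[C]$.
The next round starts with this cycle.

\begin{lemma}\label{cut}
The sequence $(C_i)_{i \in \mathbb{N}}$ converges to an edge set $H$, and for any two distinct edges $e, f \in H$ there is a finite cut $B$ with $B \cap H = \{e,f\}$.
\end{lemma}

\begin{proof}
No vertex is ever lost, and each round absorbs the neighbourhood of its first cycle.
So every vertex of $G$ lies on $C_i$ for all large $i$.
Since the targets are distinct, each vertex lies in $N[v_i]$ for only finitely many $i$.
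By~\eqref{local}, each vertex is therefore inserted only finitely often, and each edge is replaced only finitely often.
Thus the sequence converges to some edge set $H$.

Let $e, f \in H$ be distinct.
Choose a round whose first cycle $C = C_m$ contains $e$, $f$ and all neighbours of their endvertices.
Colour the vertices of one component of $C - e - f$ red, and those of the other blue.
In every step $i \geq m$, in this round and in all later ones, give the inserted vertices the current colour of the base $u_i$, overwriting any colour they had before.
Denote this colour by $c_i$.

\begin{claim}\label{two}
For every $i \geq m$, just before step $i$, the edges of $C_i$ whose endvertices differ in colour are exactly $e$ and $f$.
\end{claim}

This is true for $i = m$; assume it for some $i \geq m$.
As $v_i \notin V(C)$, no endvertex of $e$ or $f$ is adjacent to $v_i$.
By~\eqref{local}, step $i$ neither replaces $e$ or $f$ nor recolours their endvertices.
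So all replaced edges are monochromatic before the step.
Hence the new path from $u_i$ to $u_i^+$ is monochromatic, and so is the chord $x^-x^+$ if one is used.
All other edges of $C_{i+1}$ are edges of $C_i$ whose endvertices keep their colours.
This proves Claim~\ref{two}.

\begin{claim}\label{one}
For each component $K$ of $G - N[C]$, the colour $c_i$ is the same for all steps $i \geq m$ with $v_i \in V(K)$.
\end{claim}

Since $C$ avoids $N[K]$, there is a unique $t \geq m$ such that $C_t$ avoids $N[K]$ but $C_{t+1}$ does not.
We show by induction on $i$ that $c_i = c_t$ whenever $v_i \in V(K)$.

The base $u_i$ of such a step lies in $N[K]$, so it is on $C_i$ but not on $C$.
Let $j$ be the last step before $i$ in which $u_i$ was inserted.
Then $j \geq m$, $c_i = c_j$ and $u_i \in N[v_j]$.
The target $v_j$ is not on $C$, and by Lemma~\ref{disjoint} it lies in no component of $G - N[C]$ other than $K$.
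If $v_j \in V(K)$, then $c_j = c_t$ by induction.

It remains to consider $v_j \in N(C)$.
Then step $j$ belongs to the round that starts with $C$, and by~\eqref{rule} the tree $T_K$ has no vertex in $N(C_j)$.
The vertex $v_i$ has distance at most $2$ from $v_j$, and so at most $3$ from $C$.
It is thus a vertex of $T_K$, and it is not on $C_j$.
Being connected, $T_K$ is therefore disjoint from $N[C_j]$.
Every vertex of $N(K)$ lies in $N(C)$ and hence has a neighbour in $T_K$.
So $C_j$ avoids $N(K)$, and as $C_j$ is connected and contains $V(C)$, it avoids $K$ as well.
But $C_{j+1}$ contains $u_i \in N[K]$.
Hence $j = t$, which proves Claim~\ref{one}.

\medskip

Each vertex is inserted only finitely often, so it has a final colour.
Let $B$ be the set of edges of $G$ whose endvertices have different final colours.
By Claim~\ref{two}, applied for large $i$, we have $B \cap H = \{e,f\}$; in particular, $B$ is a cut.
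Consider two adjacent vertices that both have distance at least $3$ from $C$.
Together with all their neighbours, they lie in one component $K$ of $G - N[C]$.
By~\eqref{local}, they are coloured only in steps with target in $K$, so their final colours agree by Claim~\ref{one}.
Thus every edge of $B$ has an endvertex at distance at most $2$ from $C$, and $B$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The graph $G$ contains a path on three vertices.
By Lemma~\ref{common}, this path lies on a cycle $C_0$ of length $3$ or $4$.
If $G$ is finite, repeated extensions turn $C_0$ into a Hamilton cycle.
If $G$ is infinite, Lemmas~\ref{cut} and~\ref{limit} yield a Hamilton circle.
\end{proof}

We close with a remark on claw-freeness, which was used exactly twice.
In Lemma~\ref{disjoint} it ensures that a step with target in one component inserts no vertex in or next to another component.
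In Lemma~\ref{extend} it provides the chord $x^-x^+$, so that an extension preserves the cyclic order of all vertices it does not insert.
The extensions of Asratian and Khachatrian for general graphs may reverse a segment of the cycle, and the proof of Claim~\ref{two} does not cover such a step.
Our argument therefore does not decide Diestel's conjecture for graphs with claws.

\end{document}
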